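\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\R{\mathbb{R}}
\def\theta{\vartheta}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problems}[theorem]{Open Problems}
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness of rotationally symmetric floating drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a drop that floats under gravity between an infinite bath and
the air above it. If the density of the drop lies between those of the
other two fluids, then for every volume there is precisely one
rotationally symmetric equilibrium. This holds for all surface tensions
that fulfill the strict triangle inequalities, and the interfaces may
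overhang. We also prove that uniqueness fails for every other density of
the drop.
\end{abstract}

\maketitle

\section{Introduction}\label{intro sec}

\noindent We consider three immiscible fluids at rest under gravity: a
bath, the air above it, and a drop between the two, such as a lens of oil
on water. Along each interface, surface tension balances the jump of the
hydrostatic pressure. Where the three interfaces meet, their tensions
balance each other. This prescribes the angles between the interfaces, but
neither the position of the junction nor its tilt. In this paper, we
determine the densities for which a rotationally symmetric configuration
of this kind is determined by the volume of the drop.

We work in $\R^n\times\R$, $n\ge2$; the physical case is $n=2$. Let $r$ be
the distance to the vertical axis and $z$ the height. Air, drop, and bath
have densities $\rho_a$, $\rho_d$, and $\rho_b$ with $\rho_a<\rho_b$, and
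the gravitational acceleration is one. The pressures are
$$p_a=-\rho_az,\qquad p_d=\lambda-\rho_dz,\qquad p_b=-\rho_bz,$$
where the constant $\lambda$ is unknown. We use the index $0$ for the
interface between air and bath, $1$ for air and drop, and $2$ for drop and
bath. Each of the surface tensions $\sigma_0,\sigma_1,\sigma_2>0$ is
assumed to be smaller than the sum of the other two. We look for profile
curves $\Gamma_0,\Gamma_1,\Gamma_2$ in the half-plane $\{r\ge0\}$ such that
\begin{itemize}
\item the curves are smooth and embedded, have a common end point
  $J=(\bar r,\bar z)$ with $\bar r>0$, and are otherwise disjoint,
\item $\Gamma_1$ and $\Gamma_2$ start on the axis, $\Gamma_1$ above
  $\Gamma_2$, do not return to it, and generate hypersurfaces of class
  $C^2$,
\item $\Gamma_0$ lies in $\{r>0\}$ and is, apart from a compact piece, a
  graph $z=z(r)$ with $z\to0$ and $\frac{dz}{dr}\to0$ for $r\to\infty$,
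\item the Young--Laplace equations
  $$\sigma_0h_0=p_b-p_a,\qquad\sigma_1h_1=p_d-p_a,\qquad
  \sigma_2h_2=p_d-p_b$$
  hold along $\Gamma_0$, $\Gamma_1$, and $\Gamma_2$, respectively, where
  $h_0$ is the sum of the principal curvatures of the boundary of the bath
  and $h_1$, $h_2$ are those of the boundary of the drop (positive for a
  ball),
\item the unit tangent vectors $\tau_i$ with which the curves arrive at
  $J$ fulfill Neumann's condition
  $\sigma_0\tau_0+\sigma_1\tau_1+\sigma_2\tau_2=0$.
\end{itemize}

\begin{definition}
Such a triple of curves is called a floating drop. Its volume is the
volume of the solid of revolution bounded by $\Gamma_1\cup\Gamma_2$, and
$\bar r$ is its contact radius.
\end{definition}

\noindent Rotational symmetry is thus part of the definition. We assume
neither stability nor that the interfaces are graphs. Our main result is

\begin{theorem}\label{main thm}
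Let $\rho_a\le\rho_d\le\rho_b$. Then for every $V>0$ there is precisely
one floating drop of volume $V$. This drop is convex. Its contact radius
increases strictly with $V$ and takes every positive value. The volumes of
its two parts above and below the plane $\{z=\bar z\}$ also increase
strictly with $V$.
\end{theorem}

\noindent The range of densities cannot be enlarged.

\begin{theorem}\label{heavy thm}
Let $\rho_d\notin[\rho_a,\rho_b]$ and $N\in\mathbb N$. Then for every
sufficiently small $V>0$ there are at least $N$ floating drops of volume
$V$.
\end{theorem}

\noindent We prove Theorem \ref{main thm} in three steps. First we show
that a single interface is determined by the radius $r$ and the
inclination $\psi$ at its end point. It thus defines a volume $U(r,\psi)$,
which is the enclosed volume for $\Gamma_1$ and $\Gamma_2$ and the
displaced volume for $\Gamma_0$. The logarithmic derivatives
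$$\alpha=r\,\partial_r\log U,\qquad\beta=\sin\psi\,\partial_\psi\log U$$
fulfill equations of Riccati type along the interface. These equations are
regular at vertical tangents and, up to one sign, they are the same for
all three interfaces. They show that $\alpha>n$ on $\Gamma_1$ and
$\Gamma_2$ and $\alpha<n$ on $\Gamma_0$ until the interface overhangs, and
they control how much of this is lost afterwards.

Next, Neumann's condition leaves one angle free, and the three interfaces
fit together precisely if Archimedes' principle holds. This is a linear
relation between the three volumes. It rules out those overhanging outer
interfaces which we cannot estimate, and it has exactly one solution for
each contact radius. Finally, we differentiate the relation with respect
to the contact radius. At most one of $\Gamma_0$ and $\Gamma_1$ can
overhang when the bath is depressed, and our bounds on $\alpha$ and $\beta$
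then force the volume to increase.

Floating lenses have a long history in the physical literature, see
I.\,Langmuir \cite{Langmuir} and P.\,Pujado and L.\,Scriven \cite{PS}. For
a drop on a rigid horizontal plane, R.\,Finn \cite{Finn} proved that volume
and contact angle determine the symmetric equilibrium, and H.\,Wente
\cite{Wente} proved symmetry. U.\,Massari \cite{Massari} obtained energy
minimizers for three fluids in a container. Without gravity, the
minimizing lens was characterized by L.\,Bronsard and M.\,Novack \cite{BN}.
The work closest to ours is that of A.\,Elcrat, R.\,Neel, and D.\,Siegel
\cite{ENS}. For $n=2$, they construct floating drops by fixing the contact
radius and turning the junction until three capillary surfaces match. We
use the same matching scheme. R.\,Treinen \cite{Treinen10} extended their
existence theorem, and M.\,Mault and R.\,Treinen \cite{MT} compare different
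equilibria in bounded containers numerically. What is new in Theorem
\ref{main thm} is uniqueness and monotonicity, which to our knowledge were
open also for $n=2$. For heavy drops, two distinct shapes of the same volume
were reported by A.\,Pototsky, A.\,Oron, and M.\,Bestehorn \cite{POB}.

A uniqueness problem arises already for $\Gamma_0$ alone. Graphical outer
interfaces were treated by W.\,Johnson and L.\,Perko \cite{JP} and
D.\,Siegel \cite{Siegel}, and overhanging ones by T.\,Vogel \cite{Vogel}.
That the latter are determined by radius and inclination is stated in
\cite{ENS}. R.\,Treinen \cite{Treinen23} showed that the proof given there
is incorrect and recovered the statement under an additional hypothesis,
which he checked numerically in a range of cases. We prove the statement
without further hypotheses, see Theorem \ref{bridge thm}.

Section \ref{eqn sec} reduces the problem to ordinary differential
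equations. Single interfaces are constructed and estimated in Section
\ref{one sec} and joined in Section \ref{three sec}. We finish the proof of
Theorem \ref{main thm} in Section \ref{unique sec} and prove Theorem
\ref{heavy thm} in Section \ref{heavy sec}. Appendix \ref{further sec}
treats the outer interface, floating balls, and ring-shaped drops, and
lists some questions.

\section{Derivation of the Profile Equations}\label{eqn sec}

\noindent We put $m=n-1\ge1$ and
$$\mu_0=\rho_b-\rho_a,\qquad\mu_1=\rho_d-\rho_a,\qquad
\mu_2=\rho_b-\rho_d,\qquad\kappa_i=\mu_i/\sigma_i.$$
Thus $\mu_0=\mu_1+\mu_2>0$. We parametrize each curve by arclength towards
$J$, so that $\Gamma_0$ starts at infinity. We write the unit tangents as
$$\tau_0=(-c,-s),\qquad\tau_1=(c,-s),\qquad\tau_2=(c,s),$$
where, here and below, $c=\cos\psi$ and $s=\sin\psi$. The inclination
$\psi$ is real-valued, continuous, and tends to zero at the start of the
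curve. The Young--Laplace equations give
\begin{equation}\label{ode}
r'=\epsilon c,\qquad\psi'=h-\epsilon m\,\frac sr,\qquad h'=\kappa s,
\end{equation}
with $\kappa=\kappa_i$ on $\Gamma_i$, $\epsilon=1$ on $\Gamma_1$ and
$\Gamma_2$, and $\epsilon=-1$ on $\Gamma_0$. A solution with $\epsilon=1$
that starts on the axis and generates a $C^2$ hypersurface is called a
\emph{cap}. A solution with $\epsilon=-1$, $\kappa>0$, and
$(r,\psi,h)\to(\infty,0,0)$ at the start is called a \emph{meniscus}. The
system is invariant under $(\psi,h)\mapsto(-\psi,-h)$, and it implies
\begin{equation}\label{energy}
\left(\tfrac12h^2+\kappa c\right)'=\epsilon\kappa m\,\frac{s^2}r
\end{equation}
as well as $\left(\frac1nr^nh-\epsilon r^ms\right)'=\frac\kappa nr^ns$.
Hence there is a function $U$ along the curve with
\begin{equation}\label{U eqn}
U'=\tfrac1nr^ns,\qquad\kappa U=\tfrac1nr^nh-\epsilon r^ms.
\end{equation}
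On a cap, we define $U$ by the first equation and $U=0$ on the axis. On a
meniscus, we define it by the second equation. If $U_i$ is the value on
$\Gamma_i$ at $J$, then the drop has volume $|S^{n-1}|\,(U_1+U_2)$.

Neumann's condition determines the three angles at $J$, and they lie in
$(0,\pi)$. Let $\pi-\theta_1$ be the angle in the air and $\pi-\theta_2$
the angle in the bath. The angle in the drop is $\theta_1+\theta_2<\pi$.
We denote the inclinations of $\Gamma_0,\Gamma_1,\Gamma_2$ at $J$ by
$\phi,\psi_1,\psi_2$, and their sines and cosines by $s_i$ and $c_i$,
$i=0,1,2$. Then
\begin{equation}\label{angles}
\psi_1=\theta_1-\phi,\qquad\psi_2=\theta_2+\phi.
\end{equation}
These equations hold exactly, and not only modulo $2\pi$, by the theorem
of turning tangents applied to the regions of air and bath in a large
rectangle. Conversely, \eqref{angles} implies Neumann's condition. Its
vertical component reads
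\begin{equation}\label{vertical}
\sigma_2s_2=\sigma_0s_0+\sigma_1s_1.
\end{equation}
The pressure jumps at $J$ fulfill
\begin{equation}\label{pressure}
\sigma_0h_0+\sigma_2h_2-\sigma_1h_1=0.
\end{equation}
By \eqref{U eqn} and \eqref{vertical}, this is equivalent to Archimedes'
principle
\begin{equation}\label{archimedes}
\mu_0U_0+\mu_2U_2-\mu_1U_1=0.
\end{equation}
Reflection in $\{z=0\}$ exchanges the indices $1$ and $2$, changes the
signs of $\phi$, $h_0$, and $U_0$, and preserves these conditions. We will
use it to assume that $\phi\ge0$.

\section{Existence of one Interface}\label{one sec}

\noindent Throughout this section, $\kappa\ge0$. We call a cap or a
meniscus \emph{positive} if $0<\psi<\pi$ away from its start. Then $U>0$,
and $h>0$ on a meniscus. Along a positive curve, we define
$$w=\frac{n\kappa U}{r^ms},\qquad q=w+\epsilon,\qquad
y=\frac{r^{n+1}s}{nU}.$$
By \eqref{U eqn}, $rh=(w+\epsilon n)s$. So $q\ge1$ on a cap and $q>m\ge1$
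on a meniscus. With the notation $\dot f=rf'$, we have
\begin{equation}\label{dot eqn}
\dot r=\epsilon cr,\qquad\dot\psi=qs,\qquad\dot U=yU.
\end{equation}
In particular, $\psi$ may serve as a parameter, and
\begin{equation}\label{psi bounds}
\left|\frac{d\log r}{d\psi}\right|\le\frac1s,\qquad
0<\frac{dU}{d\psi}\le\frac{r^{n+1}}n.
\end{equation}
Therefore every positive curve extends to all of $0<\psi<\pi$.

To describe the curves near their start, we use two standard facts about a
zero of a smooth vector field, see \cite{Kelley,Vanderbauwhede}. If the
zero is hyperbolic, the points whose backward orbits stay near it form a
smooth manifold tangent to the unstable subspace. In general, there is a
locally invariant $C^3$ manifold tangent to the center-unstable subspace,
and it contains all such points.

\begin{lemma}\label{start lem}
In each of the two cases, there are $\delta>0$ and a positive function $a$,
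of class $C^2$ on $[0,\delta]\times[-\delta,\delta]$, such that every
positive curve lies near its start in the graph
\begin{align*}
nU&=r^{n+1}s\,a(r,\psi),&&0<r<\delta,\quad0<\psi<\delta&&\text{(caps)},\\
h&=s\,a(1/r,\psi),&&r>1/\delta,\quad0<\psi<\delta&&\text{(menisci)}.
\end{align*}
Every point of this graph is the end point of a positive curve contained
in it. For menisci, $a$ is even in $\psi$.
\end{lemma}

\begin{proof}
On a cap, $v=nU/(r^ms)$ fulfills
$$\dot r=cr,\qquad\dot\psi=(1+\kappa v)s,\qquad
\dot v=r^2-v(n+\kappa v)c.$$
As $\psi$ increases, $U\le r^{n+1}\tan\psi$ near the start, so
$(r,\psi,v)\to0$ there. The origin is a zero with eigenvalues $1,1,-n$.
Its unstable manifold is a smooth graph over the $(r,\psi)$-plane, which
is even in $r$ and contains the $\psi$-axis. It thus has the form
$v=r^2a(r,\psi)$, and the equation for $v$ gives $a(0,0)=1/(n+2)$.
Conversely, on an orbit in this manifold with $r,\psi>0$, the derivative
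$\kappa vc$ of $\log(s/r)$ decays exponentially in backward time. So the
principal curvatures $s/r$ and $qs/r$ have a common finite limit, and the
orbit is a cap.

On a meniscus, we put $x=1/r$ and obtain
$$x'=x^2c,\qquad\psi'=h+mxs,\qquad h'=\kappa s.$$
The eigenvalues at the origin are $0$ and $\pm\sqrt\kappa$. A
center-unstable manifold is a graph over the $(x,\psi)$-plane. It contains
the start of each meniscus and the points $(x,0,0)$ with small $x\ge0$. So
for $x\ge0$ it has the form $h=s\,a(x,\psi)$ with $a(0,0)=\sqrt\kappa$. On
it, $\psi'=(a+mx)s$, so $x$ and $|\psi|$ decrease to zero in backward
time. The mirror images of these orbits stay near the origin as well.
Hence $a$ is even.
\end{proof}

\noindent Fix a positive curve and a small $\psi_*>0$. The curve belongs to
the family of those curves that pass through the points $(r_*,\psi_*)$ of
the graph in Lemma \ref{start lem}. We write their radii as
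$r(\psi,r_*)$ and put $\xi=\partial\log r/\partial r_*$. Then $\xi>0$ for
$\psi\le\psi_*$, as $r$ solves a scalar differential equation there. As long
as $\xi>0$, we can regard $U$ near our curve as a $C^2$ function of
$(r,\psi)$ and define
$$\alpha=r\,\partial_r\log U,\qquad\beta=s\,\partial_\psi\log U,\qquad
\Lambda=y+w\beta.$$
By \eqref{dot eqn}, the dot is the operator
$\epsilon c\,r\partial_r+q\,s\partial_\psi$, and
\begin{equation}\label{pde}
\epsilon c\alpha+q\beta=y.
\end{equation}
The definitions of $q$ and $y$ give
\begin{align*}
r\partial_rq&=w(\alpha-m),&r\partial_ry&=y(n+1-\alpha),\\
s\partial_\psi q&=w(\beta-c),&s\partial_\psi y&=y(c-\beta).
\end{align*}
We apply the commuting operators $r\partial_r$ and $s\partial_\psi$ to
\eqref{pde} and use $\dot c=-qs^2$ to get
\begin{align}
\dot\alpha&=y(n+1-\alpha)-w\beta(\alpha-m)
=\epsilon(\beta+c\alpha)-\Lambda(\alpha-n),\label{alpha eqn}\\
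\dot\beta-\dot c&=s^2(q+\epsilon\alpha)-\Lambda(\beta-c).\label{beta eqn}
\end{align}
The second form of \eqref{alpha eqn} uses
$y-w\beta=\epsilon(\beta+c\alpha)$, which is \eqref{pde}. Differentiating
$d\log r/d\psi=\epsilon c/(qs)$ with respect to $r_*$ yields
\begin{equation}\label{xi eqn}
\dot\xi=-\epsilon c\,\frac wq\,(\alpha-m)\,\xi.
\end{equation}
According to Lemma \ref{start lem}, we have at the start
$$\beta\to1,\qquad\alpha\to n+1\ \text{ on a cap},\qquad
\alpha\to n,\ q\to\infty\ \text{ on a meniscus}.$$
For the meniscus, this follows from $n\kappa U=r^ns\,(a(1/r,\psi)+n/r)$. In
particular, $\Lambda>0$ near the start.

\begin{remark}\label{sign rem}
If $\dot f=g-\Lambda f$ and $f\to0$ at the start, then $f>0$ on every
initial piece of the curve on which $g>0$. Indeed, $f$ can cross zero only
upwards there. If $f\le0$ at some point, then $f<0$ at all earlier points.
Near the start, $f$ is then negative and increasing, so it cannot tend to
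zero.
\end{remark}

\noindent Our first estimate shows that neighboring curves never focus.

\begin{lemma}\label{basic lem}
On every positive curve, we have for $0<\psi<\pi$
$$\xi>0,\qquad\alpha>m,\qquad\beta>c.$$
Moreover, $\beta>0$ on a cap and $\alpha<q$ on a meniscus.
\end{lemma}

\begin{proof}
Consider the maximal initial piece on which $\xi>0$. The inequalities
$\alpha>m$ and $q+\epsilon\alpha>0$ hold near the start. As long as they
hold, \eqref{beta eqn} and Remark \ref{sign rem} give $\beta>c$. Suppose
that one of the two fails for a first time. If $\alpha=m$ there, then
$\dot\alpha=2y>0$, which is impossible. Otherwise we are on a meniscus and
$\alpha=q$. From $\dot q=w\,(y+(m-q)c)$ and $w=q+1$, we obtain
$$\dot q-\dot\alpha=y(2q-n)+w(q-m)(\beta-c)>0,$$
since $q>m$ and $2m\ge n$. This is impossible as well.

On a cap, $\beta>c\ge0$ for $\psi\le\frac\pi2$, and $q\beta=y-c\alpha>0$
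for $\psi>\frac\pi2$. Hence $\dot\alpha\le2y$. In both cases, $\alpha$
thus stays bounded as $\psi$ approaches any value less than $\pi$. By
\eqref{xi eqn}, $\xi$ does not vanish for $\psi<\pi$.
\end{proof}

\noindent We can now solve the boundary value problem for a single
interface.

\begin{lemma}\label{one lem}
For every $(r,\psi)\in(0,\infty)\times(0,\pi)$, precisely one positive cap
and precisely one positive meniscus end at radius $r$ with inclination
$\psi$. In both cases, $U$ is a $C^2$ function of $(r,\psi)$ that tends to
zero for $\psi\to0$. For menisci, its odd extension in $\psi$ is of class
$C^1$ on $(0,\infty)\times(-\pi,\pi)$.
\end{lemma}

\begin{proof}
Fix $\bar\psi\in(0,\pi)$. Any two positive curves of the same kind belong
to a common family as above, and $r(\bar\psi,r_*)$ has positive derivative
in $r_*$. This gives uniqueness and regularity, and shows that the radii
attained at inclination $\bar\psi$ form an interval.

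Fix $\psi_*<\bar\psi$, and let $r_*\to0$ for caps and $r_*\to\infty$ for
menisci. By \eqref{psi bounds}, $r(\bar\psi)$ tends to $0$ and to $\infty$,
respectively. Now fix $r_*$ and let $\psi_*\to0$. The solutions of
\eqref{ode} then converge to the flat solution $\psi=h=0$, locally
uniformly in $\{r>0\}$. So caps reach arbitrarily large radii, and menisci
arbitrarily small radii, while $\psi$ is still small. The radius remains
monotone up to $\psi=\frac\pi2$. After that it changes at most by the
factor $\tan(\bar\psi/2)$, by \eqref{psi bounds}. Hence the interval is
$(0,\infty)$.

As $\beta>c$, the quotient $U/s$ increases with $\psi$ for fixed $r$. Thus
$U\to0$ for $\psi\to0$. For the last claim, fix $r_*>1/\delta$ and consider
the menisci through $(r_*,\psi_*)$ for small $\psi_*$ of either sign,
parametrized by $r$. The derivatives $\chi$ and $\eta$ of $\psi$ and $h$
with respect to $\psi_*$ at $\psi_*=0$ solve $\chi'=\eta+m\chi/r$ and
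$\eta'=\kappa\chi$. They are positive at $r_*$ and therefore for all
$r\le r_*$. By the inverse function theorem, $h$ and $U$ are $C^1$
functions of $(r,\psi)$ near $\psi=0$.
\end{proof}

\noindent For the matching, we need finer bounds. We begin with caps.

\begin{lemma}\label{cap lem}
On a positive cap, we have
\begin{enumerate}[\upshape(i)]
\item $y\ge(n+2)c$,
\item $\beta<\alpha$,
\item $\alpha>n$ if $\psi\le\frac\pi2$,
\item $\alpha+\beta>n+c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\psi<\frac\pi2$. As $q\ge1$, the quotient $s/r$ is
non-decreasing along this part of the cap, and so is $\tan\psi/r$. Hence
$$nU=\int r^n\tan\psi\,dr\le\frac{r^{n+1}\tan\psi}{n+2}.$$

The other three inequalities hold near the start. We exclude a first point
of equality for each of them.

(ii) If $\alpha=\beta$, then $\Lambda\ge y=\alpha(q+c)\ge\alpha(1+c)$, and
$$\dot\alpha-\dot\beta=\alpha c(1+c)+(n-c)\Lambda\ge n\alpha(1+c)>0.$$

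(iii) If $\alpha=n$ and $c\ge0$, then $\dot\alpha=\beta+c\alpha>0$.

(iv) By (iii) and Lemma \ref{basic lem}, $S=(\alpha-n)+(\beta-c)$ is
positive for $c\ge0$. Suppose that $S=0$ at a point with $u=-c>0$. There
$\beta=n-\alpha-u<1-u$, while $q\beta=y+u\alpha>u\alpha$. So
$s^2q\ge(1-u)q>u\alpha$. Adding \eqref{alpha eqn} and \eqref{beta eqn}, we
get $\dot S=\beta-u\alpha+s^2(q+\alpha)>0$.
\end{proof}

\noindent For a meniscus, $\alpha$ lies on the other side of $n$. If the
meniscus overhangs, we can estimate it as long as it does not displace too
much volume.

\begin{lemma}\label{men lem}
Consider a point on a positive meniscus.
\begin{enumerate}[\upshape(i)]
\item If $\psi\le\frac\pi2$, then $\beta>0$ and $\alpha<n$.
\item If $\psi>\frac\pi2$ and $y\ge(n+2)|c|$, then $\beta>0$ and
  $\alpha<n+|c|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\beta>c\ge0$. By \eqref{alpha eqn}, Remark \ref{sign rem}
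applies to $f=n-\alpha$ with $g=\beta+c\alpha$.

(ii) On the overhanging part, put $u=-c\in(0,1)$. Then $\dot u=qs^2>0$ and
$$\dot y/y=(n+1-q)u-y<2u-y.$$
So $y-(n+2)u$ can cross zero only downwards. The assumption $y\ge(n+2)u$
therefore holds at all earlier points of the overhanging part. As long as
$\alpha\le n+u$ there, \eqref{pde} gives $q\beta=y-u\alpha>0$. By (i), it
remains to exclude a first point with $\alpha=n+u$. At such a point,
$w\beta>q\beta=y-u(n+u)$, and we estimate
\begin{align*}
\dot\alpha-\dot u&=(1-u)y-(1+u)w\beta-q\left(1-u^2\right)\\
&<-2uy+u(1+u)(n+u)-(n-1)\left(1-u^2\right)\\
&\le n(u-1)+1-4u^2+u^3\\
&\le-(1-u)^2-2u^2<0,
\end{align*}
where we have used $n\ge2$ in the last line. This is a contradiction.
\end{proof}

\section{Existence of Three Interfaces}\label{three sec}

\noindent In this section and the next, we assume that $\mu_1,\mu_2\ge0$.
Let $r>0$ and $-\theta_2<\phi<\theta_1$, and define $\psi_1,\psi_2$ by
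\eqref{angles}. Then
\begin{equation}\label{order}
\psi_1,\psi_2>0,\qquad\psi_1+\psi_2<\pi,\qquad\phi<\psi_2.
\end{equation}
Lemma \ref{one lem} provides two caps and a meniscus that end at radius
$r$ with these inclinations. The meniscus is flat for $\phi=0$, and it is
the mirror image of a positive one for $\phi<0$. We attach the index $i$ to
quantities at the end point of the $i$-th curve and put
$$F(r,\phi)=\mu_0U_0(r,\phi)+\mu_2U_2(r,\theta_2+\phi)
-\mu_1U_1(r,\theta_1-\phi).$$

\begin{lemma}\label{embedded lem}
Every zero $(r,\phi)$ of $F$ yields a convex floating drop with contact
radius $r$.
\end{lemma}

\begin{proof}
We place the meniscus at the height $z=-h/\kappa_0$ and translate the caps
vertically, so that all three curves end at one point $J$. We choose
$\lambda$ such that $\sigma_1h_1=p_d-p_a$ at $J$. By \eqref{pressure}, also
$\sigma_2h_2=p_d-p_b$ at $J$. As $h'=\kappa s$, both equations hold along
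the whole caps. Neumann's condition follows from \eqref{angles}.

We may assume that $\phi\ge0$. The height is strictly monotone along each
curve that is not flat, so the curves are embedded. Apart from $J$, the
curve $\Gamma_2$ lies in $\{z<\bar z\}$, and $\Gamma_1$ lies in
$\{z>\bar z\}$. This proves disjointness for $\phi=0$. For $\phi>0$, also
$\Gamma_0$ lies above $J$. We have $dr/dz\ge\cot\phi$ on $\Gamma_0$ and
$dr/dz\le\cot(\pi-\psi_1)<\cot\phi$ on $\Gamma_1$, so they meet only at
$J$. Convexity follows from $\psi'>0$ and $\psi_1+\psi_2<\pi$.
\end{proof}

\noindent At a zero of $F$, we have $\mu_0U_0\le\mu_1U_1\le\mu_0U_1$. The
next lemma shows that this inequality keeps the meniscus within the range
of Lemma \ref{men lem}.

\begin{lemma}\label{light lem}
Let $\phi,\psi_1>0$ and $\phi+\psi_1<\pi$. If
$U_0(r,\phi)\le U_1(r,\psi_1)$, then
$$\beta_0>0\qquad\text{and}\qquad\alpha_0<n+\max\{0,-c_0\}.$$
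\end{lemma}

\begin{proof}
By Lemma \ref{men lem}\,(i), we may assume that $\phi>\frac\pi2$. Then
$\psi_1<\pi-\phi<\frac\pi2$, so $s_0>s_1$ and $c_1>|c_0|$. The definition
of $y$ and Lemma \ref{cap lem}\,(i) give
$y_0\ge y_1\ge(n+2)c_1>(n+2)|c_0|$. Now Lemma \ref{men lem}\,(ii) applies.
\end{proof}

\begin{lemma}\label{tilt lem}
For every $r>0$, the function $F(r,\cdot)$ has precisely one zero
$\phi(r)$. The map $r\mapsto\phi(r)$ is of class $C^1$.
\end{lemma}

\begin{proof}
For $\phi\to\theta_1$, we have $U_1\to0$ and $U_0\to U_0(r,\theta_1)>0$, so
$F$ becomes positive. By reflection, $F$ is negative near $-\theta_2$. At a
zero with $\phi\ge0$, consider
$$\partial_\phi F=\mu_0\,\partial_\phi U_0+\mu_2U_2\frac{\beta_2}{s_2}
+\mu_1U_1\frac{\beta_1}{s_1}.$$
The first term is non-negative. For $\phi>0$, this is Lemma
\ref{light lem}, and for $\phi=0$ it holds because $U_0$ has the sign of
$\phi$. The sum of the other two terms is positive by Lemma
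\ref{basic lem}. By reflection, $\partial_\phi F>0$ at every zero. So there
is only one zero, and the implicit function theorem applies to it.
\end{proof}

\noindent Let $V(r)$ be the volume of the drop given by $(r,\phi(r))$. The
functions $U_1$ and $U_2$ increase with the inclination. For a fixed
inclination, they tend to $0$ for $r\to0$ and to $\infty$ for
$r\to\infty$, as $\alpha>1$. Both $\psi_1$ and $\psi_2$ are less than
$\theta_1+\theta_2<\pi$, and one of them is at least
$\frac12(\theta_1+\theta_2)$. Hence the continuous function $V(r)$ tends to
$0$ for $r\to0$ and to $\infty$ for $r\to\infty$. So there is a floating
drop of every volume.

\section{Uniqueness}\label{unique sec}

\noindent We first check that we have found all floating drops. The
definition allows for caps that are curved the other way and for interfaces
that turn by more than $\pi$.

\begin{lemma}\label{all lem}
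Every floating drop is obtained from a zero of $F$ as in Lemma
\ref{embedded lem}.
\end{lemma}

\begin{proof}
We claim that on each of the three curves, away from the start, $h$ and
$\psi$ are both positive, both negative, or both identically zero. Note that
$\psi'=h$ wherever $\psi\in\pi\mathbb Z$. So while $h>0$, the inclination
can cross such a value only upwards.

Consider a cap. If $h=0$ on the axis, then the cap is flat, by Gronwall's
inequality applied to $r^ms=\int r^mh\,dr$ and $h'=\kappa s$. If $h>0$ on
the axis, then by \eqref{energy} $h^2$ never drops below its initial value.
So $h>0$, and hence $\psi>0$. The case $h<0$ is symmetric.

Consider $\Gamma_0$ and assume that it is not flat, so that
$(h,\psi)\ne(0,0)$ everywhere. Suppose that $h\ge0\ge\psi$ at a point of
the graphical end. At all earlier points, we then have $h>0>\psi$ and
$h'<0$. This contradicts $h\to0$. So, up to reflection, $h$ and $\psi$ are
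positive near the start. By \eqref{energy},
\begin{equation}\label{h bound}
h^2\le2\kappa(1-c).
\end{equation}
Thus $0<\psi<2\pi$ as long as $h>0$. Suppose that $h$ has a first zero.
Then $h$ increases from $0$ to some $h_*$ while $\psi<\pi$, and decreases
from $h_*$ to $0$ while $\pi<\psi<2\pi$. On both pieces, $r$ is a function
of $h=-\kappa z\in(0,h_*)$. Near $h_*$, the second function is the larger
one, as $r'=1$ where $\psi=\pi$. Near $0$, the first function is the larger
one, as it tends to infinity. So $\Gamma_0$ intersects itself. This
contradiction proves the claim.

If $\phi\ge\theta_1$, then \eqref{angles} and the claim give $h_0,h_2>0$
and $h_1\le0$ at $J$, contrary to \eqref{pressure}. By reflection,
$-\theta_2<\phi<\theta_1$. So $\psi_1,\psi_2\in(0,\pi)$ and $|\phi|<\pi$.
Since $|\psi|$ cannot return below $\pi$ once it has reached this value,
both caps are positive, and $\Gamma_0$ is flat, positive, or the mirror
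image of a positive meniscus. Lemma \ref{one lem} and \eqref{archimedes}
finish the proof.
\end{proof}

\noindent There is thus precisely one floating drop for each contact
radius. It remains to compare their volumes.

\begin{lemma}\label{volume mon}
The functions $U_1(r,\theta_1-\phi(r))$ and $U_2(r,\theta_2+\phi(r))$ have
positive derivatives with respect to $r$.
\end{lemma}

\begin{proof}
Fix $r$, assume that $\phi=\phi(r)\ge0$, and put $X=r\,d\phi/dr$. The
derivatives of $\log U_1$ and $\log U_2$ with respect to $\log r$ are
$$e_1=\alpha_1-\frac{\beta_1}{s_1}X,\qquad
e_2=\alpha_2+\frac{\beta_2}{s_2}X.$$
So $e_2>0$ if $X\ge0$, and $e_1>0$ if $X<0$. If $\phi=0$, then $F=0$ gives
$\mu_1U_1=\mu_2U_2>0$, and differentiating $F=0$ gives
$$\mu_1U_1(e_1-e_2)=\mu_0X\,\partial_\phi U_0.$$
As $\partial_\phi U_0\ge0$, both $e_1$ and $e_2$ are positive.

Now let $\phi>0$ and put $e_0=\alpha_0+\frac{\beta_0}{s_0}X$. Recall that
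$\beta_0>0$ by Lemma \ref{light lem}. The equations
$$\mu_1U_1=\mu_0U_0+\mu_2U_2,\qquad
\mu_1U_1e_1=\mu_0U_0e_0+\mu_2U_2e_2$$
show that $e_1$ is a convex combination of $e_0$ and $e_2$. If $X\ge0$,
then $e_0,e_2>0$ and we are done. So suppose that $X<0$ and $e_2\le0<e_1$.
Then $e_0\ge e_1$. By Lemma \ref{cap lem}\,(ii), we also have
$-X\ge s_2\alpha_2/\beta_2>s_2$. Together, these inequalities give
\begin{equation}\label{contra}
\alpha_0-\alpha_1>s_2\left(\frac{\beta_0}{s_0}+\frac{\beta_1}{s_1}\right)>0.
\end{equation}
We show that this is impossible, using Lemmata \ref{basic lem},
\ref{cap lem}, and \ref{light lem}.

If $\phi\le\frac\pi2$ and $\psi_1\le\frac\pi2$, then $\alpha_0<n<\alpha_1$,
contrary to \eqref{contra}.

If $\phi>\frac\pi2$, then $\psi_1<\pi-\psi_2<\pi-\phi<\frac\pi2$ by
\eqref{order}. So $s_1<s_2$ and $\alpha_1>n$, and
$$\alpha_0-\alpha_1<-c_0<c_1<\beta_1<s_2\,\frac{\beta_1}{s_1},$$
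again contrary to \eqref{contra}.

If $\psi_1>\frac\pi2$, then $\phi<\psi_2<\pi-\psi_1<\frac\pi2$. So
$\alpha_0<n$ and $\beta_0/s_0>\cot\phi>\cot\psi_2$. Now \eqref{contra}
implies that
$$n-\alpha_1>f(\psi_2),\qquad\text{where }
f(t)=\cos t+\frac{\beta_1}{s_1}\sin t.$$
The function $f$ is concave on $[0,\pi-\psi_1]$, with boundary values $1$
and $\beta_1-c_1$. The first of them exceeds $n-\alpha_1$ as $\alpha_1>m$,
and the second does so by Lemma \ref{cap lem}\,(iv). Hence
$f(\psi_2)>n-\alpha_1$, a contradiction.
\end{proof}

\noindent Therefore $r\mapsto V(r)$ is a strictly increasing bijection of
$(0,\infty)$. In view of Lemmata \ref{embedded lem}, \ref{tilt lem}, and
\ref{all lem}, Theorem \ref{main thm} follows.

\section{Non-Uniqueness}\label{heavy sec}

\noindent We now prove Theorem \ref{heavy thm}. By reflection, we may
assume that $\mu_2<0<\mu_1$. The lower cap is then a pendent drop. If such a
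drop is strongly curved at its tip, it resembles a chain of small spheres,
see P.\,Concus and R.\,Finn \cite{CF}. We prove the version of this fact
that we need and attach the other two interfaces to the $j$-th sphere,
$1\le j\le N$.

Consider the lower cap with $h=n/R$ on the axis, where $R>0$ is small. We
dilate by $1/R$. This replaces $\kappa_i$ by $R^2\kappa_i$, and now $h=n$
on the axis. The cap exists near the axis and depends continuously on $R$,
by the contraction principle applied to $r^ms=\int r^mh\,dr$ and
$h=n+R^2\kappa_2\int\tan\psi\,dr$. We follow it up to arclength $5N$. There
$r$ and $U$ are bounded independently of $R$, we have $h=n+O(R^2)$, and
\eqref{U eqn} reads
$$r^ms=\tfrac1nr^nh+R^2|\kappa_2|\,U.$$
Hence $s>0$, $U$ increases, and $r$ cannot return to zero. So the cap exists
up to arclength $5N$, it is a graph over the $z$-axis, and $h\le n$.

Fix $0<\phi_*<\min\{\theta_1,\theta_2\}$ and $0<\eta\le\frac1{2n}$ such
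that $\sin(\theta_2+\phi)>2\eta$ for $|\phi|\le\phi_*$. In $\{r\le\eta\}$,
we have
$$\left(\tfrac12r^2\right)''=c^2+ms^2-rhs\ge\tfrac12,\qquad
\left|\left(\tfrac12r^2\right)'\right|\le\eta.$$
So each visit of the cap to this set has length at most $4\eta\le1$, and
each visit but the first contains precisely one interior minimum of $r$. In
$\{r\ge\eta\}$, we have $s=r+O(R^2)$ and $\psi'=1+O(R^2)$. So the cap
crosses $\{r=\eta\}$ transversally. During each visit to $\{r\ge\eta\}$,
the inclination increases from $\arcsin\eta+O(R^2)$ to
$\pi-\arcsin\eta+O(R^2)$. Such a visit has length less than $4$ and
contains no interior minimum of $r$. In particular, there are at least $N$
complete visits.

Given $|\phi|\le\phi_*$, we cut off the cap at the point of the $j$-th visit
to $\{r\ge\eta\}$ where $\psi=\theta_2+\phi$. There $r=s_2+O(R^2)$. At this
point we attach the upper cap and the meniscus from Lemma \ref{one lem}
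with inclinations $\theta_1-\phi$ and $\phi$. The values of $r$, $h_i$, and
$U_i$ at the junction depend continuously on $(\phi,R)$. By
\eqref{psi bounds}, $U_1$ is bounded independently of $R$. So
\eqref{U eqn} gives $h_1=ns_1/r+O(R^2)$, and \eqref{h bound} gives
$h_0=O(R)$. Using \eqref{vertical}, we obtain
$$P:=\sigma_0h_0+\sigma_2h_2-\sigma_1h_1
=\frac{n\sigma_0\sin\phi}{\sin(\theta_2+\phi)}+O(R).$$
For small $R$, this is negative at $\phi=-\phi_*$ and positive at
$\phi=\phi_*$.

In the original scale, the volume $W(\phi,R)$ enclosed by the two caps lies
between $C^{-1}R^{n+1}$ and $CR^{n+1}$, where $C>1$ does not depend on
$\phi$ and $R$. Let $V$ be small. On the rectangle
$$|\phi|\le\phi_*,\qquad V/C\le R^{n+1}\le CV,$$
the function $P$ has opposite signs on one pair of opposite sides, and
$W-V$ has opposite signs on the other pair. By the Poincar\'e--Miranda
theorem, they have a common zero. There \eqref{pressure} holds, and
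\eqref{archimedes} gives $\mu_0U_0=\mu_1U_1-\mu_2U_2>0$. So $\phi>0$, and
the proof of Lemma \ref{embedded lem}, without its last sentence, shows
that the three curves form a floating drop. Its volume is $V$, and $r$ has
precisely $j-1$ interior local minima along $\Gamma_2$. The drops for
$j=1,\ldots,N$ are thus distinct, and Theorem \ref{heavy thm} is proved.

\begin{appendix}
\section{Further Results and Open Problems}\label{further sec}

\noindent Up to reflection, positive menisci are the unbounded liquid
bridges of \cite{Vogel}. In order to settle the uniqueness question from
\cite{ENS,Treinen23} completely, we include the case that the bridge ends
with a horizontal tangent.

\begin{theorem}\label{bridge thm}
Let $\kappa>0$, $\bar r>0$, and $0<\bar\psi\le\pi$. Then there is precisely
one meniscus along which the inclination increases from $0$ to $\bar\psi$
and which ends at radius $\bar r$.
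\end{theorem}

\begin{proof}
By Lemma \ref{one lem}, only $\bar\psi=\pi$ is left. Let $\nu$ and $h_*$ be
the values of $r$ and $h$ at $\psi=\frac\pi2$. Beyond this point,
$\psi'\ge h_*$. So $\psi=\pi$ is reached transversally after finite length,
and $\xi$, $U$, and $y$ are continuous up to there. For $c\le0$, equations
\eqref{pde}, \eqref{beta eqn}, and \eqref{xi eqn}, together with $\alpha<q$
and $w\le2q$, give
$$\frac{\dot\xi}\xi+\frac{\dot\beta-\dot c}{\beta-c}
\ge c\,\frac wq\,(\alpha-m)-\Lambda=-y-\frac wq\,(y+mc)\ge-3y.$$
So $U^3\xi\,(\beta-c)$ is non-decreasing. As $\beta-c\le y+1$ by
\eqref{pde}, we get $\xi>0$ also at $\psi=\pi$. Hence the final radius
$r_\pi$ is a continuous, strictly increasing function of
$\nu\in(0,\infty)$.

Since $r_\pi>\nu$, it remains to show that $r_\pi\to0$ for $\nu\to0$. On
both sides of the vertical point, $d(r^ms)/dr=-r^mh$. Beyond it, this gives
$n\nu^m\ge h_*\left(r_\pi^n-\nu^n\right)$. Before it, this gives
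$s\ge\nu^mr^{-m}-h_*r/n$, so for $\nu<1$
$$h_*=\kappa\int_\nu^\infty\tan\psi\,dr
\ge\kappa\nu^m\int_\nu^1r^{-m}\,dr-\kappa h_*.$$
Thus $h_*/\nu^m\to\infty$, and therefore $r_\pi\to0$.
\end{proof}

\noindent Our estimates also apply if the drop is replaced by a rigid ball
of radius $R$ and density $\rho_d$, a problem studied by J.\,McCuan and
R.\,Treinen \cite{McT}. Now $\Gamma_1\cup\Gamma_2$ is a half-circle with
center on the axis. The curve $\Gamma_0$ is as in Section \ref{intro sec}
and meets it at a prescribed angle $\theta_1\in(0,\pi)$, measured in the
bath. So \eqref{angles} holds with $\theta_2=\pi-\theta_1$. Up to the
factor $|S^{n-1}|$, weight, pressure, and surface tension exert on the ball
the upward force
$$\mu_2U_2-\mu_1U_1+\sigma_0\left(\tfrac1n\bar r^nh_0+\bar r^ms_0\right)
=\mu_0U_0+\mu_2U_2-\mu_1U_1,$$
where $U_1$ and $U_2$ belong to caps with $\kappa=0$. The ball is in
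equilibrium if this force vanishes.

\begin{theorem}\label{ball thm}
If $\rho_a\le\rho_d\le\rho_b$, then for every radius and every contact
angle in $(0,\pi)$ there is precisely one such equilibrium.
\end{theorem}

\begin{proof}
As $\psi_1,\psi_2\in(0,\pi)$, we have $-\theta_2<\phi<\theta_1$. By the
proofs of Lemmata \ref{embedded lem} and \ref{all lem}, equilibria
correspond to the zeros in this interval of
$$G(\phi)=\mu_0(U_0-U_1)+\mu_2(U_1+U_2),\qquad r=R\sin(\theta_1-\phi).$$
The second term is a non-negative constant. For $\phi\to\theta_1$, we have
$r\to0$, $U_1=O(r^{n+2})$, and $\kappa_0U_0\ge r^ms_0$. So $G>0$ near
$\theta_1$ and, by reflection, $G<0$ near $-\theta_2$.

It suffices to show that $dG/d\phi>0$ at each zero with $\phi\ge0$. By
\eqref{dot eqn} with $q=1$, we have $dU_1/d\phi=-U_1y_1/s_1<0$. If
$\phi=0$, then $dU_0/d\phi\ge0$ and we are done. If $\phi>0$, then
$U_0\le U_1$. Lemmata \ref{light lem} and \ref{cap lem}\,(i) give
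$\beta_0>0$ and $\alpha_0c_1<y_1$. Hence
\[
\frac{dU_0}{d\phi}=U_0\left(\frac{\beta_0}{s_0}
-\frac{\alpha_0c_1}{s_1}\right)>-\frac{U_0y_1}{s_1}
\ge\frac{dU_1}{d\phi}.\qedhere
\]
\end{proof}

\begin{remark}
Our definition excludes ring-shaped drops, in which a second interface,
with the air above and the bath below, spans the hole of the ring. Such
equilibria do not exist, whatever the value of $\rho_d$. To see this, let
$(\cos\chi,\sin\chi)$ be the tangent of one of the four profile curves. Let
$p_L$ and $p_R$ be the pressures to its left and right, so that
$\sigma(\chi'+m\sin\chi/r)=p_L-p_R$. Then
$$E=\sigma\cos\chi+\int_0^z(p_L-p_R)\qquad\text{fulfills}\qquad
E'=\sigma m\,\frac{\sin^2\chi}r.$$
Reversing the orientation changes the sign of $E$. By Neumann's condition,
the values of $E$ on three curves arriving at a junction add up to zero.
If the inner interface meets the axis at height $z_*$, the integrals of
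$E'$ over the four curves thus add up to
$\sigma_0-\left(\sigma_0+\frac12\mu_0z_*^2\right)\le0$. So all curves are
horizontal, which is impossible.
\end{remark}

\begin{problems}\mbox{}
\begin{enumerate}[(i)]
\item For $\rho_a\le\rho_d\le\rho_b$, is every lens-shaped equilibrium
  rotationally symmetric?
\item Does the drop in Theorem \ref{main thm} minimize the energy among all
  configurations of the three fluids with the same drop volume?
\item How many stable floating drops of a given volume are there for
  $\rho_d>\rho_b$?
\end{enumerate}
\end{problems}
\end{appendix}

\end{document}
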